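\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}

\begin{document}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\def\proof{\paragraph{Proof.}}

\title{On the last side of a moving polygon and periodic invariant curves of outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

The outer billiard about a strictly convex plane domain $D$ is a transformation $T$ of the exterior of $D$. The segment from $z$ to $T(z)$ touches $D$ at its mid-point and has $D$ on its left.

If $D$ is the unit disc, then $T$ turns the concentric circle of radius $1/\cos s$ through the angle $2s$. Let $n\geq 3$, let $1\leq k\leq n/2$ be coprime with $n$, and take $s=\pi k/n$. We get an invariant curve filled with $n$-periodic orbits of rotation number $k$, that is, going $k$ times around the table. Which perturbations of the disc still have such a curve?

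For inner billiards, examples of period 3 were found by Innami \cite{Inn}, and all periods were treated by Baryshnikov and Zharnitsky \cite{BZh}. They regard a family of periodic orbits as a {\it horizontal} path, a path tangent to a certain distribution on the space of polygons. Other approaches to the persistence of such invariant curves use the Melnikov method \cite{RR} or a KAM-type iteration \cite{KZ}.

Genin and Tabachnikov \cite{GT} carried the method of \cite{BZh} over to outer billiards. Their main theorem says that the nearly circular tables in question form a Hilbert submanifold of codimension $2n-1$ in a space of horizontal paths. The difficulty is to show that the end-point map is a submersion at the circular path. They use Hsu's description of singular paths as projections of characteristics in the cotangent bundle \cite{Hsu,Mon}, construct a frame of the distribution, evaluate a family of 2-forms on it, and solve the resulting system for Lagrange multipliers. The recent proof for outer length billiards by Bialy and Tabachnikov \cite{BT} follows the same route.

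In this paper we prove the theorem of Genin and Tabachnikov without any of these steps. A classical example suggests how.

\begin{example}
{\rm An inner billiard of constant width 2 has a circle of 2-periodic orbits. Its support function satisfies $h(\theta+\pi)=2-h(\theta)$. Thus one may perturb the interior of a unit semicircle at will, and the constancy of the width dictates the other half of the curve.}
\end{example}

In outer billiards the width is replaced by the area. If a polygon moves with constant area and $n-1$ of its sides turn about their mid-points, then so does the last side. We therefore choose $n-1$ tables freely, reflect a point in them consecutively, and move this point so that the resulting $n$-gon keeps its area. The motion is horizontal, and by fitting the tables to a nearby terminal polygon we make it end there. This is a local right inverse of the end-point map, which is hence a submersion (see Theorem \ref{mfld}). The only non-degeneracy to check is that the area grows with the radius, formula (\ref{radial}). The tools are the implicit function theorem and the solvability of linear differential equations.

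The construction also displays the functional parameters: a small smooth perturbation of the circle may be prescribed arbitrarily inside $n-1$ of its $n$ equal arcs (see Theorem \ref{free}). The last section, which is not needed for these results, contains a short proof of another theorem of \cite{GT}, that 3-periodic orbits do not fill open sets (see Theorem \ref{3per}).

Several ingredients are borrowed. The area identity of Lemma \ref{last} appears in \cite{GT}, where it shows that horizontal paths preserve area; here it is also used in the opposite direction. Support coordinates on polygons are used in \cite{BT}, and the manifold structure on horizontal paths is standard \cite{Mon}. We prove what we need of these facts. Recovering one part of a curve from the rest is familiar from curves of constant width and Radon curves, and is done in \cite{BT} for centrally symmetric outer length billiards of period 4. Our construction is also akin to the string construction, and to the classical way of designing the last mirror of an optical system from the constancy of the optical length.

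\section{Plane polygons, support functions and horizontal paths} \label{conf}

We identify the plane with $\C$ and write $[\ ,\ ]$ for the determinant. Let $U_n$ be the space of $n$-gons $(z_1,\dots,z_n)$ with no three consecutive vertices collinear; indices are taken mod $n$. The doubled area is
$$
A=\sum_{j=1}^n [z_j,z_{j+1}].
$$
Denote the direction of the $j$-th side $z_jz_{j+1}$ by $ie^{i\theta_j}$, and its mid-point by
$$
w_j=\frac{z_j+z_{j+1}}{2}=(p_j+im_j)e^{i\theta_j},\qquad p_j,m_j\in\R.
$$
The $j$-th side of a moving polygon {\it turns about its mid-point} if the velocity $w_j'$ is parallel to this side. This means that the 1-form
$$
\alpha_j=[z_{j+1}-z_j,dz_{j+1}+dz_j]
$$
vanishes on the motion or, taking the component of $w_j'$ along $e^{i\theta_j}$, that
\begin{equation} \label{hor}
p_j'=m_j\theta_j'.
\end{equation}
A path is horizontal if this holds for all $j$. The common kernel ${\cal F}$ of the forms $\alpha_j$ is the {\it dual Birkhoff distribution} of \cite{GT}.

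\begin{lemma} \label{last}
Suppose that the first $n-1$ sides of a moving polygon turn about their mid-points. Then the motion is horizontal if and only if $A$ is constant.
\end{lemma}

\proof
One has $\alpha_j=[z_{j+1},dz_{j+1}]-[z_j,dz_j]-d[z_j,z_{j+1}]$, and hence $\alpha_1+\dots+\alpha_n=-dA$.
\proofend

Fix $Z\in U_n$ with $A_0=A(Z)\neq 0$, and let $M\subset U_n$ be the level set $A=A_0$. It is a manifold of dimension $2n-1$, since a quadratic form has no non-zero critical values. Let $H^2_{\cal F}(Z)$ be the set of horizontal paths $\gamma:[0,1]\to U_n$ of Sobolev class $H^2$ with $\gamma(0)=Z$. These paths lie in $M$ by Lemma \ref{last}, so we have the {\it end-point map}
$$
E:H^2_{\cal F}(Z)\to M,\qquad E(\gamma)=\gamma(1).
$$

\begin{lemma} \label{hilb}
$H^2_{\cal F}(Z)$ is a smooth Hilbert submanifold of the space of all $H^2$ paths in $U_n$. In particular, $E$ is smooth.
\end{lemma}

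\proof
The vertex $z_j$ is found from the two linear equations $\langle z,e^{i\theta_l}\rangle=p_l$, $l=j-1,j$. Hence $(\theta,p)$ are coordinates on $U_n$, with the angles lifted continuously along paths, and $m=B(\theta)p$ for a smooth matrix function $B$. For a given path $\theta(t)$, the system (\ref{hor}) is therefore a linear differential equation for $p(t)$. By existence and uniqueness for such equations, the operator
$$
L_\theta:H^2\to H^1\times\R^n,\qquad L_\theta\, p=\big(p'-{\rm diag}(\theta')B(\theta)p,\ p(0)\big),
$$
is invertible. It depends smoothly on $\theta\in H^2$, because multiplication and composition with a smooth function are smooth operations on $H^1[0,1]$. Thus $H^2_{\cal F}(Z)$ is locally the graph of the smooth map $\theta\mapsto L_\theta^{-1}(0,p(Z))$, defined on paths starting at $\theta(Z)$.
\proofend

An {\it oval} is a convex domain with a smooth support function $h(\theta)$ satisfying $h+h''>0$. Its boundary point with outer normal $e^{i\theta}$ is $(h+ih')e^{i\theta}$, and its outer billiard map is
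\begin{equation} \label{map}
T:\ (h+i(h'-r))e^{i\theta}\ \mapsto\ (h+i(h'+r))e^{i\theta},\qquad r>0.
\end{equation}
Each side of (\ref{map}) parameterizes the exterior of the oval by $(\theta,r)$, with Jacobian $\pm r\neq 0$. So $T$ is smooth, jointly with any parameters on which $h$ depends smoothly, and a $C^2$-small change of $h$ causes a $C^1$-small change of $T$ on compact sets. However $z$ moves, the segment from $z$ to $T(z)$ turns about its mid-point, since the mid-point stays on the boundary and the segment is tangent there.

\section{Nearly circular tables with a curve of periodic points} \label{perpts}

Let $n\geq 3$ and let $1\leq k\leq n/2$ be coprime with $n$. Set $a=\pi k/n<\pi/2$ and $R_0=1/\cos a$. From now on, $Z$ is the regular star-shaped $n$-gon with vertices $z_j=R_0e^{2i(j-1)a}$; its size and position are only a normalization. It is an orbit about the unit disc, and $A_0=nR_0^2\sin 2a>0$. Put
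$$
\gamma_0(t)=e^{2\pi it/n}Z,\quad t\in[0,1],\qquad Z^*=\gamma_0(1).
$$
The polygon $Z^*$ is $Z$ with its vertices cyclically renumbered. Along $\gamma_0$ one has $p_j=1$ and $m_j=0$, while $\theta_j$ runs over the arc
$$
I_j=[(2j-1)a,\ (2j-1)a+2\pi/n].
$$
These $n$ arcs tile the circle, as $k$ and $n$ are coprime.

Consider a nearly circular table with an invariant curve of $n$-periodic points containing the orbit $Z$. As $z_1$ moves counterclockwise along this curve to the next point of $Z$, its orbit describes a horizontal path from $Z$ to $Z^*$, and the mid-points of the sides parameterize the boundary of the table. Exactly as in \cite{GT}, a {\it parameterized outer billiard curve} is identified with this path, and closeness to the circle means $H^2$-closeness to $\gamma_0$. Since $H^2\subset C^1$, the next lemma shows that every path in $E^{-1}(Z^*)$ near $\gamma_0$ arises in this way.

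\begin{lemma} \label{table}
Let $\gamma\in E^{-1}(Z^*)$ be $C^1$-close to $\gamma_0$. Then the formula $h(\theta_j(t))=p_j(t)$ defines the support function of a strictly convex table with $C^1$ boundary. The polygons $\gamma(t)$ are its $n$-periodic orbits of rotation number $k$, and their vertices fill an invariant curve.
\end{lemma}

\proof
Each $\theta_j$ maps $[0,1]$ onto $I_j$ with positive derivative, and (\ref{hor}) gives $h'(\theta_j)=m_j$. At the ends of all the arcs, $h=1$ and $h'=0$, so $h$ is of class $C^1$ on the circle. On each arc, $h+h''=p_j+m_j'/\theta_j'$ is close to 1. Hence $(h+ih')e^{i\theta}$ is a closed strictly convex curve, and it touches the $j$-th side of $\gamma(t)$ at the mid-point $w_j(t)$. The vertices trace $n$ nearly circular arcs joining neighboring points of $Z$, and these arcs make up the invariant curve.
\proofend

Here is the main result, Theorem 2 of \cite{GT}.

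\begin{theorem} \label{mfld}
Near the circle, the parameterized outer billiard curves having an invariant curve of $n$-periodic orbits with rotation number $k$ form a smooth Hilbert submanifold of $H^2_{\cal F}(Z)$ of codimension $2n-1$.
\end{theorem}

The proof rests on the following construction. Take ovals $D_1,\dots,D_{n-1}$ whose support functions are sufficiently $C^2$-close to 1, and let $T_1,\dots,T_{n-1}$ be their outer billiard maps. To a point $z$ near the circle $|z|=R_0$ assign the $n$-gon
$$
P(z)=(z,\ T_1z,\ T_2T_1z,\ \dots,\ T_{n-1}\cdots T_1z).
$$

\begin{lemma} \label{level}
In a fixed thin annulus around the circle $|z|=R_0$, every ray $\arg z=\varphi$ contains exactly one point $\zeta(\varphi)$ at which $A\circ P=A_0$. This point depends smoothly on $\varphi$ and on any smooth parameters of the ovals. The path $\varphi\mapsto P(\zeta(\varphi))$ is horizontal and $C^1$-close to $\varphi\mapsto e^{i\varphi}Z$.
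\end{lemma}

\proof
First let all the ovals be the unit disc. If $|z|=R=1/\cos s$, then each $T_j$ acts as the rotation through $2s$, so
$$
A(P(z))=R^2f(s),\qquad f(s)=(n-1)\sin 2s-\sin 2(n-1)s.
$$
Since $2(n-1)a=2\pi k-2a$, we have $f'(a)=0$. Therefore
\begin{equation} \label{radial}
\frac{\partial (A\circ P)}{\partial R}\bigg|_{R=R_0}=\frac{2A_0}{R_0}>0.
\end{equation}
On a thin annulus $|R-R_0|\leq\eps$, the function $A\circ P-A_0$ thus has positive radial derivative, and it has opposite signs on the two boundary circles. Both properties survive a $C^1$-small change of $P$. This gives the existence and uniqueness of $\zeta$, and the implicit function theorem gives its smoothness and its $C^1$-closeness to $R_0e^{i\varphi}$.

The first $n-1$ sides of $P(\zeta(\varphi))$ turn about their mid-points, and the area is constant. By Lemma \ref{last}, the path is horizontal.
\proofend

\paragraph{Proof of Theorem \ref{mfld}.}
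By Lemma \ref{table}, the set in question is a neighborhood of $\gamma_0$ in $E^{-1}(Z^*)$. We construct a smooth local right inverse of $E$.

Fix smooth functions $\chi_1,\dots,\chi_{n-1}$ on the circle such that $\chi_j=0$ near $\theta_j(Z)$ and $\chi_j=1$ near $\theta_j(Z^*)$; these two points are the ends of $I_j$. Let $Y\in M$ be close to $Z^*$, and let $\theta_j,p_j,m_j$ refer to the sides of $Y$. Define $D_j$ by the support function
$$
h_j(\theta)=1+\chi_j(\theta)\big(p_j-1+m_j\sin(\theta-\theta_j)\big),\qquad j=1,\dots,n-1.
$$
These functions depend smoothly on $Y$ and are identically 1 for $Y=Z^*$, so Lemma \ref{level} applies. Write $P_Y$ and $\zeta_Y$ for the resulting maps.

Since $h_j=1$ near $\theta_j(Z)$, the oval $D_j$ touches the $j$-th side of $Z$ at its mid-point. Since $h_j(\theta_j)=p_j$ and $h_j'(\theta_j)=m_j$, it also touches the $j$-th side of $Y$ at its mid-point. Hence
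$$
P_Y(z_1)=Z,\qquad P_Y(y_1)=Y,
$$
where $z_1$ and $y_1$ are the first vertices of $Z$ and $Y$. But $A(Z)=A(Y)=A_0$. By the uniqueness in Lemma \ref{level}, $z_1=\zeta_Y(0)$ and $y_1=\zeta_Y(\varphi_Y)$, where $\varphi_Y$ is the argument of $y_1$, taken close to $2\pi/n$. Thus
$$
S(Y)(t)=P_Y\big(\zeta_Y(t\varphi_Y)\big),\qquad t\in[0,1],
$$
is a horizontal path from $Z$ to $Y$, and $S(Z^*)=\gamma_0$.

This path is jointly smooth in $(Y,t)$. So $S$ is a smooth map into the space of $H^2$ paths and, by Lemma \ref{hilb}, into $H^2_{\cal F}(Z)$. Differentiating the identity $E\circ S={\rm Id}$ at $Z^*$, we see that $dE$ is onto at $\gamma_0$. By the implicit function theorem, $E^{-1}(Z^*)$ is, near $\gamma_0$, a smooth Hilbert submanifold of codimension $\dim M=2n-1$.
\proofend

\section{Case study: smooth tables with prescribed arcs} \label{arcs}

A path of class $H^2$ gives a table of finite smoothness, whose curvature may jump at the $n$ points where the arcs meet. To obtain infinitely smooth tables, we apply Lemma \ref{level} to $n-1$ copies of one oval.

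\begin{theorem} \label{free}
Let $g$ be a smooth, sufficiently $C^2$-small function on the circle, supported in the union of the interiors of $I_1,\dots,I_{n-1}$. Then there is an oval whose support function equals $1+g$ outside $I_n$ and which has an invariant curve of $n$-periodic orbits with rotation number $k$.
\end{theorem}

\proof
Let every $D_j$ have the support function $1+g$, and set $\gamma(t)=P(\zeta(2\pi t/n))$. For $t$ near 0 or 1, the normals to the sides of $\gamma_0(t)$ avoid the support of $g$, so $\gamma_0(t)=P(R_0e^{2\pi it/n})$. As $A(\gamma_0(t))=A_0$, the uniqueness in Lemma \ref{level} gives $\gamma(t)=\gamma_0(t)$ for these $t$.

Now Lemma \ref{table} provides a table with the required invariant curve. Its support function $h$ is smooth on each arc and identically 1 near their ends, hence smooth everywhere. For $j<n$, the $j$-th side of $\gamma(t)$ is tangent to $D_j$, so $h=1+g$ on $I_j$.
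\proofend

The remaining arc of the table is traced by the mid-point of the last side, that is, by $(\zeta+T_1^{n-1}\zeta)/2$ for $0\leq\varphi\leq 2\pi/n$.

\section{Three-periodic orbits do not fill an open set} \label{zerom}

The following is Theorem 3 of \cite{GT}. For a single convex table, short proofs based on convexity are known and extend to some other periods, see \cite{GT,Sh,Tu}. We treat three independent tables. Sliding two vertices along their side is borrowed from the first proof in \cite{GT}; we integrate this motion instead of multiplying the differentials of the maps.

\begin{theorem} \label{3per}
If $T_1,T_2,T_3$ are the outer billiard maps of smooth strictly convex tables $D_1,D_2,D_3$, then the set of fixed points of $T_3T_2T_1$ has empty interior.
\end{theorem}

\proof
Suppose it contains an open set. The maps $T_j$ are homeomorphisms, smooth away from the tangent half-lines at points of zero curvature, and these half-lines form a closed nowhere dense set. Shrinking the open set, we may assume that all three maps are smooth along its orbits. Take one such orbit $z_1,z_2,z_3$, with $z_{j+1}=T_jz_j$ and mid-points $w_j\in\partial D_j$.

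Place the origin at $w_1$ and consider the nearby periodic orbits with
$$
z_1(s)=e^{-s}z_1,\qquad z_2(s)=e^{-s}z_2,\qquad z_3(s)=T_2z_2(s).
$$
The points $z_1,z_2,z_3$ are not collinear. Otherwise the three maps would act on the sliding points as the reflections in $w_1,w_2,w_3$, and a product of three point reflections has only one fixed point.

For $j=1,2$, the side $z_jz_3$ turns about its mid-point and $z_j'=-z_j$. Hence, for all small $s$,
$$
0=[z_3-z_j,\ z_3'-z_j]=[z_3-z_j,\ z_3'-z_3].
$$
The two sides are not parallel, so $z_3'=z_3$. It follows that
$$
w_2(s)=\frac{e^{-s}z_2(0)+e^{s}z_3(0)}{2}.
$$
Thus, near $w_2$, the boundary of $D_2$ is an arc of a hyperbola with center $w_1$. Sliding along the side $z_3z_1$ instead, we find in the same way that it is an arc of a hyperbola with center $w_3$. An arc determines its hyperbola, so $w_1=w_3$. This means that $z_2=z_3$, a contradiction.
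\proofend

\end{document}
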